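# Short proofs of the L¹ mod-Gaussian limit theorem and its Curie–Weiss refinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méliot and Nikeghbali characterised when the residue of a mod-Gaussian convergent sequence becomes a limiting density after a change of measure. For the critical Curie–Weiss model they completed this theorem with a rate of convergence and a local limit theorem. We give short, self-contained proofs of all three results. The characterisation follows from one tail inequality, in which the normalising constants cancel. The rate follows from one inequality for tanh and the mean and variance of a uniform order statistic. We obtain the bound $2/\sqrt n$ for every $n$, in place of $11/\sqrt n$ for large $n$. An appendix gives a short proof of their formula for the joint cumulants of the Ising chain.

## 1. Results and earlier work

Statement numbers in [MN] refer to the arXiv version of September 2014.

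### The main theorem

Let $X_n$ be random vectors in $\mathbb R^d$ with everywhere finite Laplace transforms, let $0<t_n\to\infty$, and put
$$\psi_n(x)=\mathbb E\big[e^{\langle x,X_n\rangle}\big]\,e^{-t_n|x|^2/2}.$$
Assume that each $\psi_n$ is integrable and that $\psi_n\to\psi$ locally uniformly. Then $\psi$ is continuous and nonnegative with $\psi(0)=1$, so $\int\psi>0$. Let $Y_n$ have the law proportional to
$$e^{|y|^2/2t_n}\,\mathbb P(X_n\in dy).$$
The proof below checks that this measure is finite.

**Theorem 1.** *The following are equivalent.*

*(i) The sequence $Y_n/t_n$ is tight.*

*(ii) The function $\psi$ is integrable, and $Y_n/t_n$ converges in law to the density $\psi/\int\psi$.*

*(iii) $\|\psi_n-\psi\|_{L^1}\to0$.*

For $d=1$ this is the main theorem of [MN], Theorem 6, where $\psi\in L^1$ is a standing assumption. The extension to $\mathbb R^d$ is indicated in [MN, §3.6].

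### Its quantitative form for the Curie–Weiss model

The critical Curie–Weiss model gives $\sigma\in\{\pm1\}^n$ a probability proportional to $e^{M_n^2/2n}$, where $M_n=\sum_i\sigma_i$. It is the case of Theorem 1 in which $n^{1/4}X_n$ is a sum of $n$ independent fair signs and $t_n=\sqrt n$. Then $Y_n/t_n$ has the law of $V_n=M_n/n^{3/4}$. In this case put
$$\psi(x)=e^{-x^4/12},\qquad I=\int\psi=\tfrac12\,12^{1/4}\,\Gamma(\tfrac14),\qquad f=\frac{\psi}{I},\qquad F(x)=\int_{-\infty}^xf .$$

**Theorem 2.** *(a) $\psi_n\to\psi$ locally uniformly and in $L^1$.*

*(b) For every $n\ge1$,*
$$\sup_x\big|\mathbb P(V_n\le x)-F(x)\big|\le\frac2{\sqrt n}.$$

*(c) Uniformly over the possible values $x$ of $V_n$,*
$$\tfrac12n^{3/4}\,\mathbb P(V_n=x)-f(x)\longrightarrow0 .$$
*In particular, $\sqrt n\,\mathbb P(n^{-1/4}M_n\in B)\to |B|/I$ for every bounded Borel set $B$ with $|\partial B|=0$, where $|\cdot|$ is Lebesgue measure.*

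This contains Theorems 8, 16 and 17 of [MN].

### Earlier proofs

The only earlier proof of Theorem 1 that I know is the one in [MN]. It starts from the Hubbard–Stratonovich identity, in the form given by Ellis and Newman [EN, Lemma 3.3]. It then proves (i)⇒(iii) by contraposition, analysing the constants $\int\psi_n$ with Scheffé's lemma, Fatou's lemma and a subsequence.

The limit law of $V_n$ goes back to Simon and Griffiths [SG] and Ellis and Newman [EN]. I know four routes to the rate $n^{-1/2}$.

- **Stein's method.** Chatterjee and Shao [CS] and Eichelsbacher and Löwe [EL] use exchangeable pairs, bounds on the solution of a Stein equation, and moment estimates. Rapin and Swan [RS] recently sharpened the Stein bounds and obtained a first-order correction.
- **Fourier analysis.** [MN] obtain $11/\sqrt n$ for large $n$. They use a smoothing inequality with computer-evaluated constants, a contour shift, and a two-term Laplace expansion. Their local limit theorem also invokes a general theorem of Delbaen, Kowalski and Nikeghbali.
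- **Stirling's formula.** Can and Pham [CP] expand the point probabilities, split the range of summation, and compare sums with integrals. They also obtain the first correction term and moderate deviations, which we do not. The statement of Theorem 2(c) can be deduced from their estimates.
- **Conditional normal approximation.** Barhoumi-Andréani, Butzek and Eichelsbacher [BBE] write the spins as a mixture of independent spins. They apply the Berry–Esseen theorem conditionally and analyse the resulting Gaussian mixture.

### What is new

For Theorem 1 we keep the Gaussian identity, which takes one line, and replace the analysis of $\int\psi_n$ by the single inequality (2). The original proof is already short, so the saving in length is modest. The new argument is direct, and it does not assume that $\psi$ is integrable.

The larger saving is in Theorem 2. We use two classical tools:

- the mixture representation of the spins, realised with uniform variables as in [BBE];
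- the duality between binomial tails and order statistics, which has been used for rates in de Finetti's theorem [Mn, DF].

The new step is the pointwise comparison (6) between the mixing density and $f$. It holds on the whole line and for every $n$. As a result, the proof of (b) needs no asymptotic expansion, truncation, Fourier transform, Stein equation or normal approximation, and its constant can be checked by hand.

## 2. Proof of Theorem 1

Completing the square gives
$$\psi_n(x)=\mathbb E\Big[e^{|X_n|^2/2t_n}\;e^{-t_n|x-X_n/t_n|^2/2}\Big].\tag{1}$$
Integrating in $x$ shows that $\mathbb E\,e^{|X_n|^2/2t_n}<\infty$, so $Y_n$ is well defined. Identity (1) then says that $\psi_n$ is proportional to the density of $W_n=Y_n/t_n+Z/\sqrt{t_n}$, where $Z$ is an independent standard Gaussian vector. Since $Z/\sqrt{t_n}\to0$, we may replace $Y_n/t_n$ by $W_n$ in (i) and (ii). This gives (iii)⇒(ii)⇒(i) at once.

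Assume (i) and fix $\varepsilon>0$. Choose a ball $K$ with $\mathbb P(W_n\notin K)\le\varepsilon\,\mathbb P(W_n\in K)$ for all $n$. The normalising constant cancels, leaving
$$\int_{K^c}\psi_n\le\varepsilon\int_K\psi_n.\tag{2}$$
Passing to the limit on bounded subsets of $K^c$ shows that $\psi$ also satisfies (2). Hence $\psi$ is integrable, and
$$\|\psi_n-\psi\|_{L^1}\le\int_K|\psi_n-\psi|+\varepsilon\int_K(\psi_n+\psi)\;\longrightarrow\;2\varepsilon\int_K\psi\;\le\;2\varepsilon\int\psi .$$
As $\varepsilon$ is arbitrary, (iii) follows. ∎

## 3. Proof of Theorem 2

Write $a=n^{1/4}$ and $\varphi(h)=h^2/2-\log\cosh h$. Then $\psi_n(x)=e^{-n\varphi(x/a)}$. Put $I_n=\int\psi_n$, which is finite because $\cosh h\le e^{|h|}$.

We use the following textbook fact about the beta distribution. The $k$-th smallest of $N$ independent uniform points of $(-a,a)$ has density
$$\frac N{2a}\binom{N-1}{k-1}p^{k-1}(1-p)^{N-k},\qquad p=\frac{a+t}{2a},\quad |t|<a.$$
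Its mean and variance are
$$a\Big(\frac{2k}{N+1}-1\Big)\qquad\text{and}\qquad\frac{4a^2k(N+1-k)}{(N+1)^2(N+2)}\le\frac{a^2}{N}.\tag{3}$$

### Step 1. A random threshold

Let $H$ have density $a\,e^{-n\varphi(h)}/I_n$, and put $T=a\tanh H$. (Thus $aH$ has the law of $W_n$ in §2.) Independently, let $U_1,\dots,U_n$ be independent and uniform on $(-a,a)$. Set $\sigma_i=1$ if $U_i<T$, and $\sigma_i=-1$ otherwise.

Given $H=h$, a configuration $\sigma$ has probability $e^{hM_n}/(2\cosh h)^n$. Its unconditional probability is therefore proportional to $\int e^{hM_n-nh^2/2}\,dh$, and hence to $e^{M_n^2/2n}$. So $\sigma$ has the Curie–Weiss law.

### Step 2. The law of the threshold

For $h\ge0$ we have $\varphi'(h)=\int_0^h\tanh^2v\,dv$. Since $\tanh'\le1$ and $\tanh v\le v$, integrating twice gives
$$\frac{\tanh^3h}{3}\le\varphi'(h)\le\frac{h^3}3,\qquad\frac{\tanh^4h}{12}\le\varphi(h)\le\frac{h^4}{12}.\tag{4}$$
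As $\varphi$ is even, it follows that for all real $x$
$$\psi(x)\le\psi_n(x)\le\psi\big(a\tanh(x/a)\big).\tag{5}$$
In particular $I\le I_n$.

Let $g$ and $G$ be the density and distribution function of $T$; both depend on $n$. At $t=a\tanh h$, a change of variables and (5) give
$$\Big(1-\frac{t^2}{a^2}\Big)g(t)=\frac{\psi_n(ah)}{I_n}\le\frac{\psi(t)}{I_n}\le f(t).\tag{6}$$
Since $g$ vanishes outside $(-a,a)$, we have $g(t)-f(t)\le t^2g(t)/a^2$ for all $t$.

Integration by parts and (4) give $1=n\,\mathbb E[H\varphi'(H)]\ge\frac n3\,\mathbb E\tanh^4H$. By Cauchy–Schwarz,
$$\int(g-f)^+\le\mathbb E\tanh^2H\le\sqrt{3/n}.\tag{7}$$
The function $g-f$ is even and has integral zero. So on each half-line, its positive and negative parts both have integral at most $\frac12\sqrt{3/n}$. Since $G(x)-F(x)=\int_0^x(g-f)$, we conclude that
$$\|G-F\|_\infty\le\frac{\sqrt3}{2\sqrt n}.\tag{8}$$

### Proof of (a)

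Locally uniform convergence follows from (5). Integrating the first inequality in (6) and using (7) gives $1-\sqrt{3/n}\le I/I_n\le1$. Since $\psi_n\ge\psi$, we get $\|\psi_n-\psi\|_{L^1}=I_n-I\to0$. ∎

### Proof of (b)

If exactly $k$ of the $U_i$ lie below $T$, then $V_n$ equals $x_k=a(2k/n-1)$. For $x\notin[-a,a)$ we have $\mathbb P(V_n\le x)=G(x)$, and (8) suffices.

Otherwise $x\in[x_{k-1},x_k)$ for some $1\le k\le n$. Let $U$ be the $k$-th smallest of the $U_i$. Then $V_n\le x$ if and only if $T\le U$, so
$$\mathbb P(V_n\le x)=\mathbb E\,G(U).$$
By (3), $\operatorname{Var}U\le n^{-1/2}$ and $\mathbb EU\in[x_{k-1},x_k]$, so $|\mathbb EU-x|\le2n^{-3/4}$. Replace $G$ by $F$ and apply Taylor's formula at $\mathbb EU$. The linear term has mean zero, so
$$\big|\mathbb P(V_n\le x)-F(x)\big|\le\|G-F\|_\infty+\frac{\|f'\|_\infty}{2\sqrt n}+\frac{2\|f\|_\infty}{n^{3/4}}.$$
Finally, $\|\psi\|_\infty=1$, $\|\psi'\|_\infty=\sqrt3\,e^{-3/4}<1$, and $I\ge\int_{-2}^2(1-x^4/12)\,dx=\frac{44}{15}>\frac52$. The right-hand side is therefore at most
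$$\Big(\frac{\sqrt3}2+\frac5{2I}\Big)\frac1{\sqrt n}<\frac2{\sqrt n}.\qquad∎$$

### Proof of (c)

First, $g\to f$ uniformly on $\mathbb R$. On bounded sets this follows from (a) and the equality in (6), because $ah=a\operatorname{artanh}(t/a)\to t$ uniformly there. The tails are uniformly small because, for $n\ge2$ and $t=a\tanh h$,
$$I_n\,g(t)=e^{-(n-1)\varphi(h)}\cdot e^{-h^2/2}\cosh^3h\le\psi(t)^{1/2}\,e^{9/2}.$$
Here we used (5) and $\cosh h\le e^{|h|}$.

Now fix $0\le k\le n$, and let $U'$ be the $(k+1)$-th smallest of $n+1$ independent uniform points of $(-a,a)$. By Step 1, with $p=(a+t)/2a$,
$$\mathbb P(V_n=x_k)=\int_{-a}^a\binom nkp^k(1-p)^{n-k}g(t)\,dt=\frac{2a}{n+1}\,\mathbb E\,g(U').$$
By (3), $|\mathbb EU'-x_k|\le2n^{-3/4}$ and $\operatorname{Var}U'\le n^{-1/2}$. Hence
$$\Big|\frac{n+1}{2a}\,\mathbb P(V_n=x_k)-f(x_k)\Big|\le\|g-f\|_\infty+\|f'\|_\infty\big(n^{-1/4}+2n^{-3/4}\big).$$
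The right-hand side tends to zero and does not depend on $k$. Since $(n+1)/a\sim n^{3/4}$ and $f$ is bounded, the first assertion follows.

For the second, $n^{-1/4}M_n=\sqrt n\,V_n$ lies on a lattice of mesh $2n^{-1/4}$. The indicator of $B$ is Riemann integrable, so $B$ contains $\frac12n^{1/4}(|B|+o(1))$ lattice points. By the first assertion, each has probability $2n^{-3/4}(f(0)+o(1))$, uniformly. As $f(0)=1/I$, the claim follows. ∎

## Appendix. Joint cumulants of the Ising chain

The appendix of [MN] proves the following formula (their Theorem 21) by an analysis of set partitions, pairings and labelled trees. It is independent of the results above, and it too has a short proof. The method is the usual transfer recursion, applied with variables of square zero.

Give $\sigma\in\{\pm1\}^n$ a probability proportional to $\exp(\beta\sum_{i<n}\sigma_i\sigma_{i+1})$. Fix $i_1\le\dots\le i_{2r}$, and put $s_j=\sigma_{i_j}$ and $\rho_j=(\tanh\beta)^{i_{j+1}-i_j}$.

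**Theorem 3.** *The joint cumulant of the spins is*
$$\kappa(s_1,\dots,s_{2r})=(-1)^{r-1}\sum_\delta\ \prod_{j=1}^{2r-1}\delta_j\,\rho_j^{\delta_j},$$
*where $\delta$ runs over paths with steps $\pm1$, with $\delta_0=\delta_{2r}=0$ and $\delta_j\ge1$ for $0<j<2r$.*

The product $\prod_j\rho_j^{\delta_j}$ is the monomial written $x^\delta$ in [MN]. Indeed, exactly $\delta_j$ arcs of the pairing associated with $\delta$ pass over the $j$-th gap.

*Proof.* Work in $\mathbb R[z_1,\dots,z_{2r}]/(z_1^2,\dots,z_{2r}^2)$, where $e^{z_js_j}=1+z_js_j$. Put
$$A_j=\prod_{l<j}(1+z_ls_l),\qquad b_j=\frac{\mathbb E[s_jA_j]}{\mathbb E A_j}.$$
These involve only $z_1,\dots,z_{j-1}$, and $b_1=0$. We have $\mathbb EA_{j+1}=(1+z_jb_j)\,\mathbb EA_j$, so $\log\mathbb EA_{2r+1}=\sum_jz_jb_j$. The cumulant is the coefficient of $z_1\cdots z_{2r}$ in this logarithm. It therefore equals the coefficient of $z_1\cdots z_{2r-1}$ in $b_{2r}$.

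The spin $\sigma_1$ and the products $\sigma_i\sigma_{i+1}$ are independent, and each product has mean $\tanh\beta$. Hence $\mathbb E[s_{j+1}\mid s_1,\dots,s_j]=\rho_js_j$, which gives
$$b_{j+1}=\rho_j\,\frac{b_j+z_j}{1+z_jb_j}=\rho_j\big(b_j+z_j(1-b_j^2)\big).$$
Let $c_j(m)$ be the coefficient of $z_1\cdots z_j$ in $b_{j+1}^m$. Raising the last identity to the power $m\ge1$ yields
$$c_j(m)=m\rho_j^m\big(c_{j-1}(m-1)-c_{j-1}(m+1)\big),$$
with $c_0(m)=\mathbf 1_{m=0}$ and $c_j(0)=0$ for $j\ge1$. Iterating expresses $\kappa=c_{2r-1}(1)$ as the stated sum over paths. Each path has $r-1$ descents among its first $2r-1$ steps, which gives the sign. ∎
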